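\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lipext}{\mathsf{e}}
\newcommand{\paragraphname}[1]{\medskip\noindent\textbf{#1.}}

\title{Kirszbraun's Theorem for a Union of Euclidean Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
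\maketitle

\begin{abstract}
We determine the loss in Kirszbraun's extension theorem when the domain is a union of $k$ Euclidean sets.
Every Lipschitz map from a subset of such a union into Hilbert space extends to the whole union with its Lipschitz constant multiplied by $O(\log k)$, and for some unions a factor of $\Omega(\log k)$ is unavoidable.
Chakarov, Mahabadi, Makarychev and Vakilian (2026) had placed the loss between $\Omega(\sqrt{\log k})$ and $O(k^{1.128})$.
Our lower bound separates unions of $k$ sets from spaces with $k$ points, where the loss is $O(\sqrt{\log k})$.
We show that the worst-case Markov type $2$ constant of a union is also $\Theta(\log k)$, and that both upper bounds hold for unions of nonnegatively curved sets.
As a consequence, Bourgain's Theorem holds for arbitrary unions of Euclidean sets, with optimal bounds, at each single scale, on average, and for every snowflake.
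\end{abstract}

\section{Introduction}

We study Lipschitz extension on a metric space $(X,d)$ that is covered by $k$ sets $U_1,\dots,U_k$, each isometric to a subset of Hilbert space.
For $k=1$, Kirszbraun's Theorem~\cite{Kir34} says that a Lipschitz map from a subset of $X$ into $\ell_2$ extends to $X$ with no loss in the Lipschitz constant.
When the $U_i$ are single points, the extension theorem of Johnson and Lindenstrauss~\cite{JL84} bounds the loss by $O(\sqrt{\log k})$.
Our goal is to find the loss in general.

The question comes from the problem of embedding such a union into Euclidean space, posed by Makarychev and Makarychev~\cite{MM16}.
Chakarov, Mahabadi, Makarychev and Vakilian~\cite{CMMV26} showed that the extension constant determines the distortion of the union up to a factor of $O(\log k)$, and that its square is the best quality of a Euclidean metric sparsifier.
They bounded the worst-case extension constant by $O(k^{1.128})$ from above and by $\Omega(\sqrt{\log k})$ from below.

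In this work we close this gap: the answer is $\Theta(\log k)$.
In particular, replacing points by Euclidean sets makes extension quadratically harder, even though it does not make embedding at a single scale harder at all.

\subsection{Model and Main Results}

All metric spaces are finite, and $k\ge2$.
No bound depends on the number of points.

\paragraphname{Lipschitz extension constants}
A subset of $X$ is \emph{Euclidean} if it is isometric to a subset of $\ell_2$.
For nonempty $A\subseteq X$, let $\lipext(A)$ be the least $\Lambda\ge1$ such that every $f:A\to\ell_2$ has an extension $F:X\to\ell_2$ with $\Lip(F)\le\Lambda\Lip(f)$.
Following~\cite{CMMV26}, let $\lipext_k$ be the supremum of $\lipext(U_i)$ over all unions of $k$ Euclidean sets.

\begin{theorem}\label{thm:main}
If $X$ is a union of $k$ Euclidean sets, then $\lipext(A)=O(\log k)$ for every nonempty $A\subseteq X$.
Conversely, for every $k$ there is a union of $k$ Euclidean sets with $\lipext(U_1)=\Omega(\log k)$.
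Hence, $\lipext_k=\Theta(\log k)$.
\end{theorem}

\paragraphname{Markov type}
The \emph{Markov type $2$ constant} $M_2(X)$ of Ball~\cite{Bal92} is the least $M$ such that
\[
\E\, d(Z_0,Z_t)^2\le M^2\,t\,\E\, d(Z_0,Z_1)^2
\]
for all $t\geq 1$, whenever $(Z_t)$ is the image in $X$ of a stationary reversible Markov chain with finitely many states.
Ball showed that $M_2(\ell_2)=1$.

\begin{theorem}\label{thm:markov}
If $X$ is a union of $k$ Euclidean sets, then $M_2(X)=O(\log k)$.
For every $k$ there is such a union with $M_2(X)=\Omega(\log k)$.
\end{theorem}

The upper bounds use only one property of Euclidean sets.
We call $U$ an \emph{LSS set} if, for every $x\in U$ and every probability vector $p$ on $U$,
\begin{equation}\label{eq:lss}
\sum_{y,z\in U}p_yp_z\,d(y,z)^2\le2\sum_{y\in U}p_y\,d(x,y)^2 .
\end{equation}
In Hilbert space this says that the variance is at most the second moment about $x$.
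By results of Lang and Schroeder~\cite{LS97} and Sturm~\cite{Stu99}, it holds in every Alexandrov space of nonnegative curvature.
\emph{The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:markov} hold for unions of $k$ LSS sets.}

\paragraphname{Embeddings}
Three forms of Bourgain's Theorem~\cite{Bou85} now carry over from points to arbitrary Euclidean sets.

\begin{theorem}\label{thm:embed}
Let $X$ be a union of $k$ Euclidean sets.
\begin{enumerate}[(a),noitemsep]
\item For every $r>0$, some $1$-Lipschitz $F:X\to\ell_2$ satisfies $\|F(x)-F(y)\|=\Omega(r/\log k)$ whenever $d(x,y)\ge r$.
\item If $x,y$ are independent samples from any distribution on $X$, then some $1$-Lipschitz $F:X\to\ell_2$ satisfies $\E\|F(x)-F(y)\|^2=\Omega(1/\log^2k)\cdot\E\,d(x,y)^2$.
\item For every $0<\alpha<1$, the space $(X,d^\alpha)$ embeds into $\ell_2$ with distortion $O_\alpha(\log^\alpha k)$.
\end{enumerate}
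In each case the dependence on $k$ is optimal.
\end{theorem}

We also record three immediate consequences.
Let $\mathsf Q_k$ be the best quality of a Euclidean metric sparsifier for unions of $k$ sets, as defined in~\cite[Section~4.1]{CMMV26}.

\begin{corollary}\label{cor:main}
We have $\mathsf Q_k=\Theta(\log^2k)$.
Every union of $k$ Euclidean sets embeds into $\ell_2$ with distortion $O(\log^2k)$.
Some unions require distortion $\Omega(\log k/\sqrt p)$ in $L_p$ for every $p\ge2$.
\end{corollary}

\begin{proof}
By \cite[Theorems~4.2 and~1.4]{CMMV26}, we have $\mathsf Q_k=\lipext_k^2$, and the distortion is $O(\lipext_k\log k)$.
The last statement follows from Theorem~\ref{thm:markov} and the bound $M_2(L_p)\le4\sqrt{p-1}$ of~\cite{NPSS06}.
\end{proof}

For comparison, Matou\v{s}ek~\cite{Mat97} showed that $k$ points embed into $L_p$ with distortion $O(\lceil\log k/p\rceil)$.
So this form of Bourgain's Theorem fails for unions.
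We do not determine the worst-case Euclidean distortion of the union itself, that is, the case $\alpha=1$ of Theorem~\ref{thm:embed}(c).

\subsection{Technical Overview}

\paragraphname{Additive instead of multiplicative errors}
As in~\cite{CMMV26}, we work in the dual.
We start from a weighted graph on $X$ with energy $B$, eliminate the sets one at a time, and track the energy $E$ of the resulting graph.
In~\cite{CMMV26}, an edge that enters the eliminated set $U_i$ is charged for its whole length.
The energy then grows by a factor of $1+O(1/r)$ when $r$ sets remain, and the product of these factors is polynomial in $k$.

We charge an edge only for the distances from its endpoints to $U_i$.
These are values of a real-valued Lipschitz function, and elimination does not increase the energy of such a function.
We show that the total charge can be bounded in terms of the \emph{original} energy $B$.
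This gives a recursion of the form
\[
\sqrt E\ \longmapsto\ \sqrt E+O(\sqrt B/r),
\]
and the harmonic sum yields $O(\log k)$.

\paragraphname{A local scale}
The difficulty is that the charge involves $k$ different distance functions.
We control them together by killing the random walk on the graph at a rate that depends on its position.
The rate is given by a soft minimum of the distances to the remaining sets, and it decreases as sets are removed.
A weighted energy estimate shows that the walk dies before it strays far from the sets that determine this rate.
We carry this out in Section~\ref{sec:energy}, and derive the upper bounds in Section~\ref{sec:upper}.

\paragraphname{Lower bound}
Let $\phi$ be a permutation of a metric space $Y$ that changes every distance by at most a constant.
We can stack copies of $Y$ and join each $y$ to $\phi(y)$ in the next copy by a short edge.
This changes no distance inside a copy, however far $\phi$ moves the points.
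In Section~\ref{sec:lower}, $Y$ is a lamplighter space over a smaller union, and $\phi$ turns lamps at $m$ different scales at once.
If a random walk on the smaller union travels $\lambda\sqrt t$ in $t$ steps, then the new walk travels $\Omega(\sqrt{m\lambda})\sqrt t$, while the logarithm of the number of sets stays $O(m)$.
Iterating brings $\lambda$ to the fixed point $\Theta(\log k)$.

\subsection{Related Work}

\paragraphname{Unions and extensions}
The closest work is~\cite{CMMV26}, from which we take the graph elimination framework and the averaging over the eliminated set.
The passage from energy inequalities to extensions goes back to Ball~\cite{Bal92}.
Lower bounds from two nearby copies of a space appear in~\cite{JLS86,NR17,CMMV26}.
Ding, Lee and Peres~\cite{DLP13} showed that maps as in Theorem~\ref{thm:embed}(a) imply Markov type $2$.
Here the implication runs the other way.

\paragraphname{Sources of the techniques}
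Choosing a scale at each point according to how many sets are nearby is in the spirit of measured descent~\cite{KLMN05}.
Our weighted estimate is a discrete form of Agmon's method~\cite{Agm82}.
Iterated lamplighters are a classical way to control the speed of a random walk~\cite{Ers03}, and Naor and Peres~\cite{NP08} used speed as an obstruction to embeddings.
We derive parts (b) and (c) of Theorem~\ref{thm:embed} from part (a) by the arguments of Rabinovich~\cite{Rab08} and Assouad~\cite{Ass83}.

\section{An Energy Inequality for Unions}\label{sec:energy}

Throughout, $\kappa=\ln(4k)$, and $C$ is an absolute constant whose value may change.

\subsection{Preliminaries}

\paragraphname{Energy}
Let $G$ be a graph on a finite set $V$, with nonnegative weights $G(x,y)$, degrees $\deg(x)$ and Laplacian $L$.
For a pseudometric $\omega$ on $V$ and a map $f:V\to\ell_2$, let
\[
\calE_G(\omega^2)=\sum_{x<y}G(x,y)\,\omega(x,y)^2,\qquad
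\calE_G(f)=\sum_{x<y}G(x,y)\,\|f(x)-f(y)\|^2 .
\]
We use the same notation for any symmetric nonnegative matrix in place of $G$.

\paragraphname{Killed graphs}
A \emph{killing rate} is a function $\nu:V\to[0,\infty)$ that is positive somewhere on each connected component.
We identify functions on $V$ with diagonal matrices, and define
\[
\Gamma_\nu=(L+\nu)^{-1},\qquad P_\nu=\Gamma_\nu\nu,\qquad G_\nu=\nu\Gamma_\nu\nu .
\]
With $Z=\deg+\nu$, we have
\begin{equation}\label{eq:series}
\Gamma_\nu=\sum_{j\ge0}(Z^{-1}G)^jZ^{-1}.
\end{equation}
So the entries of $\Gamma_\nu$ are nonnegative and decrease as $\nu$ increases.
The matrix $P_\nu$ is stochastic, because $(L+\nu)\one=\nu\one$.
Its entry $P_\nu(x,y)$ is the probability that a walk started at $x$ and killed at rate $\nu$ dies at $y$.
Thus, $G_\nu$ is a graph with loops, with row sums $\nu$ and Laplacian $\nu-\nu\Gamma_\nu\nu=L-L\Gamma_\nu L$.
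Completing the square gives
\begin{equation}\label{eq:var}
\calE_{G_\nu}(f)=\min_{F:V\to\ell_2}\Big(\calE_G(F)+\sum_x\nu(x)\|F(x)-f(x)\|^2\Big),
\end{equation}
with the minimum attained at $F=P_\nu f$.
The goal of this section is the following inequality.

\begin{theorem}\label{thm:energy}
Let $(X,d)$ be a finite pseudometric space covered by $k$ LSS sets.
For every graph $G$ on $X$ and every $m:X\to(0,\infty)$,
\[
\calE_{G_m}(d^2)\le C\kappa^2\,\calE_G(d^2).
\]
\end{theorem}

We first show that there is no loss on a single LSS set.

\begin{lemma}\label{lem:mono}
If $\omega$ is a pseudometric on $V$ satisfying~\eqref{eq:lss} and $\nu'\le\nu$ are killing rates, then $\calE_{G_{\nu'}}(\omega^2)\le\calE_{G_\nu}(\omega^2)$.
\end{lemma}

\begin{proof}
We may assume that the rates differ at a single vertex $x$.
By the Sherman--Morrison formula, $\Gamma_{\nu'}-\Gamma_\nu=s\,\Gamma_\nu e_xe_x^{\mathsf T}\Gamma_\nu$ for some $s\ge0$.
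Hence, the Laplacian decreases by $s\,zz^{\mathsf T}$, where $z=L\Gamma_\nu e_x=e_x-p$ and $p=P_\nu(x,\cdot)$.
So the energy decreases by
\[
-\frac s2\sum_{y,y'}z_yz_{y'}\,\omega(y,y')^2
=s\Big(\sum_yp_y\,\omega(x,y)^2-\frac12\sum_{y,y'}p_yp_{y'}\,\omega(y,y')^2\Big)\ge0. \qedhere
\]
\end{proof}

The next lemma uses only the triangle inequality.
For a pseudometric $d$ on $V$, write $E(\nu)=\calE_{G_\nu}(d^2)$.

\begin{lemma}\label{lem:crude}
We have $E(\nu/2)\le3E(\nu)$.
If $\nu\ge\varepsilon\deg$, then $E(\nu)\le C_\varepsilon\calE_G(d^2)$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{lemma}

\begin{proof}
The resolvent expansion gives $G_{\nu/2}=\frac12\sum_{j\ge1}2^{-j}\nu P_\nu^j$.
The measure $\nu$ is stationary for $P_\nu$, so $\nu P_\nu^j$ has energy at most $j^2E(\nu)$.
Since $\sum_jj^22^{-j}=6$, the first bound follows.

For the second bound, expand $G_\nu$ by~\eqref{eq:series} as a sum over paths $x_0,\dots,x_j$.
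Let $\theta=1/(1+\varepsilon)$, so that $\deg/Z\le\theta$ and $\nu/Z\le1$.
The paths with $j$ steps whose $i$th step goes from $y$ to $y'$ have total weight at most $\theta^{j-1}G(y,y')$.
Since $d(x_0,x_j)^2\le j\sum_id(x_{i-1},x_i)^2$, we get $E(\nu)\le\sum_jj^2\theta^{j-1}\calE_G(d^2)$.
\end{proof}

\subsection{The local scale}\label{sec:scale}

We may assume that $d$ is a metric.
Indeed, adding a positive constant to all squared distances between distinct points preserves both the triangle inequality and~\eqref{eq:lss}, and we can let the constant tend to zero.
Regard $X$ as a subset of $\ell_\infty^{|X|}$, and write $d$ for the ambient distance too.
We assume that the sets are nonempty, and list each of them twice, so that the indices run over $[2k]$.

Fix a small $\eta>0$ and let $g_i(x)=d(x,U_i)+\eta$.
For $I\subseteq[2k]$ with $|I|\ge2$, define the \emph{local scale} $\sigma_I(x)>0$ by
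\[
\sum_{i\in I}\exp\big(-g_i(x)/\sigma_I(x)\big)=\frac32 .
\]
For $|I|=1$, let $\sigma_I=\infty$.
Removing an index increases the scale.
For a fixed $I$ with $|I|\ge2$, we write $\sigma=\sigma_I$ and define the following functions of $x$, for $i\in I$:
\[
u_i=\frac{g_i}\sigma,\qquad p_i=e^{-u_i},\qquad
q_i=1-\frac{\sigma^2}{\sigma_{I\setminus\{i\}}^2},\qquad
w_i=q_i\Big(\frac1{1+u_i}+\frac1\kappa\Big).
\]
The killing rate will be proportional to $\sigma^{-2}$, so $q_i$ is the fraction of it that disappears with $U_i$.
The main point of the next lemma is that only nearby sets have a significant effect.

\begin{lemma}\label{lem:scale}
The function $\sigma$ is $11$-Lipschitz.
At every point,
\begin{enumerate}[(a),noitemsep]
\item $\sum_iq_i(1+u_i)\le C$;
\item if $q_i>1/2$, then $q_i\le6w_i$;
\item $\sum_iw_iu_i^2\le C$, and $w_i(1+u_i)\le C(p_i+1/k)$ for every $i$.
\end{enumerate}
\end{lemma}

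\begin{proof}
Let $\Delta=\sum_ip_iu_i$.
At most one $p_i$ exceeds $3/4$, so the indices with $u_i\ge\ln(4/3)$ have total weight at least $1/2$.
Thus, $\Delta\ge1/7$.
Implicit differentiation gives $\partial\sigma/\partial g_i=p_i/\Delta$.
These derivatives sum to less than $11$, and each $g_i$ is $1$-Lipschitz, which proves the first statement.

We claim that
\begin{equation}\label{eq:q}
q_i\le10\,p_i/\Delta\le70\,p_i .
\end{equation}
If $|I|=2$, then $p_i\ge1/2$ and $\Delta<1$, so the claim follows from $q_i\le1$.
If $p_iu_i>\Delta/2$, then $u_ie^{-u_i}>1/14$, so $u_i<5$ and $\Delta<10p_i$, and again $q_i\le 1$ suffices.
In the remaining case, put $s=1-\sigma/\sigma_{I\setminus\{i\}}$.
Then
\[
\frac32=\sum_{j\ne i}p_je^{su_j}\ge\sum_{j\ne i}p_j(1+su_j)\ge\frac32-p_i+\frac{s\Delta}2 ,
\]
so $q_i\le2s\le4p_i/\Delta$.
This proves~\eqref{eq:q}.

Summing~\eqref{eq:q} gives (a).
If $q_i>1/2$, then $p_i>1/140$ and $u_i<5$, which gives (b).
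For the indices with $u_i\le2\kappa$ we have $w_i(1+u_i)\le4q_i$.
For the others, $w_i(1+u_i)^2\le Ce^{-u_i}(1+u_i)^2\le C/k$.
Together with (a) and~\eqref{eq:q}, these two bounds give (c).
\end{proof}

\paragraphname{Subdividing the edges}
Let $\sigma_0=\sigma_{[2k]}$.
At a point of $X$, two indices have $g_i=\eta$, so $\sigma_0\le4\eta$ there.
Since $\sigma_0$ is $11$-Lipschitz, we can choose $\eta$ so small that the integral of $1/\sigma_0$ along the straight segment of every edge is at least $1$.
Cut each such segment into pieces on which this integral lies in $[1/200,1/100]$.
On one piece, $\ln\sigma_0$ varies by at most $0.11$.
Hence, each piece with endpoints $x,y$ satisfies
\begin{equation}\label{eq:short}
\sigma_0(x)/250\le d(x,y)\le\sigma_0(x)/50 .
\end{equation}

Replace an edge of length $a$ and weight $c$ by the path of its pieces, giving weight $ca/s$ to a piece of length $s$.
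This preserves $\calE_G(d^2)$.
If we set $m=0$ at the new vertices, then by~\eqref{eq:var} it also preserves $G_m$, since the path has the same effective conductance as the edge.
From now on, $G$ is the subdivided graph and $V$ is its vertex set.
Define
\[
B=\calE_G(d^2),\qquad b(x)=\sum_yG(x,y)\,d(x,y)^2,\qquad \mu_I=2000\,\frac b{\sigma_I^2}.
\]
Note that $\sum_xb(x)=2B$ and $\mu_{I\setminus\{i\}}=(1-q_i)\mu_I$.

\subsection{The walk stays close to nearby sets}

Fix $I$ with $|I|\ge2$, and write $\mu=\mu_I$.
Give each edge the length $\ell(x,y)=d(x,y)/\max\{\sigma(x),\sigma(y)\}$, which is at most $1/50$ by~\eqref{eq:short}.
Let $d_\ell$ be the resulting shortest path distance on $V$.
The weights $p_i$ may vary quickly in this distance, so we replace them by the envelopes
\[
\hat p_i(y)=\frac1k+\max_{x\in V}p_i(x)\,e^{-3d_\ell(x,y)} .
\]

\begin{claim}\label{clm:envelope}
For every $y\in V$, we have $\sum_{i\in I}\hat p_i(y)\le C$.
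\end{claim}

\begin{proof}
For an integer $t\ge1$, let $S_t=\{x:d_\ell(x,y)\le t\}$, and let $x^*$ maximize $\sigma$ on $S_t$.
Shortest paths from $y$ to points of $S_t$ stay in $S_t$, so $d(x,x^*)\le2t\sigma(x^*)$ for $x\in S_t$.
Therefore, $p_i(x)\le e^{-g_i(x)/\sigma(x^*)}\le e^{2t}p_i(x^*)$ on $S_t$.
It follows that $\sum_i\hat p_i(y)\le2+\sum_{t\ge1}e^{-3(t-1)}\cdot\frac32e^{2t}$.
\end{proof}

The next lemma bounds the distance from $U_i$ at which the walk dies.
Its right side involves only the original energy $B$.

\begin{lemma}\label{lem:transversal}
Let $\nu\ge\mu/2$ be a killing rate, and let $\gamma_i(x)^2=g_i(x)^2+\sum_yP_\nu(x,y)g_i(y)^2$.
Then
\[
\sum_x\mu(x)\sum_{i\in I}w_i(x)\gamma_i(x)^2\le CB .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scale}(c),
\begin{equation}\label{eq:diag}
\sum_i\sum_x\mu\,w_ig_i^2=2000\sum_xb\sum_iw_iu_i^2\le CB .
\end{equation}
Let $h_i\ge0$ solve $(L+\nu)h_i=\mu w_i$.
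By the symmetry of $\Gamma_\nu$,
\[
\sum_{x,y}\mu(x)w_i(x)P_\nu(x,y)g_i(y)^2=\sum_y\nu h_ig_i^2=\sum_x\mu\,w_ig_i^2-\langle Lh_i,g_i^2\rangle .
\]
So it remains to show that $\sum_i|\langle Lh_i,g_i^2\rangle|\le CB$.

We use the weight $\psi_i=(\sigma+g_i)/\sqrt{\hat p_i}$.
Along an edge, the two values of $\sigma$ have ratio at least $3/4$.
Thus, $\ln(\sigma+g_i)$ changes by at most $16\ell$, and $\ln\hat p_i$ changes by at most $3\ell$.
Hence, $\ln\psi_i$ changes by at most $18\ell<1$.

Fix $i$ and drop it from the notation.
Put $v=\psi h$ and $\|v\|_\mu^2=\sum_x\mu v^2$.
Multiplying the equation for $h$ by $\psi^2h$ and summing gives
\[
\calE_G(v)-\sum_{x<y}G(x,y)\,v(x)v(y)\,\frac{(\psi(x)-\psi(y))^2}{\psi(x)\psi(y)}+\sum_x\nu v^2=\sum_x\mu\,w\psi v .
\]
The fraction is at most $2(18\ell)^2$.
So the second term is at most $324\sum_xv^2b/\sigma^2\le\frac14\|v\|_\mu^2$ in absolute value.
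Since $\nu\ge\mu/2$, we get $\calE_G(v)+\frac14\|v\|_\mu^2\le\|w\psi\|_\mu\|v\|_\mu$, and hence
\[
\calE_G(v)+\|v\|_\mu^2\le C\|w\psi\|_\mu^2 .
\]
On every edge, $\psi(x)|h(x)-h(y)|\le|v(x)-v(y)|+36\,\ell(x,y)\,v(y)$.
Therefore,
\begin{align}
\sum_i\sum_{x,y}G(x,y)\,\psi_i(x)^2\,(h_i(x)-h_i(y))^2
&\le C\sum_i\|w_i\psi_i\|_\mu^2 \notag\\
&\le C\sum_xb\sum_i\frac{w_i^2(1+u_i)^2}{\hat p_i}\le CB, \label{eq:gradient}
\end{align}
where the last step uses Lemma~\ref{lem:scale}(c) and Claim~\ref{clm:envelope}.

Finally, on every edge,
\[
|g_i(x)^2-g_i(y)^2|\le2d(x,y)\big(\sigma(x)+g_i(x)\big)=2d(x,y)\,\psi_i(x)\sqrt{\hat p_i(x)} .
\]
By Cauchy--Schwarz, \eqref{eq:gradient} and Claim~\ref{clm:envelope},
\[
\sum_i|\langle Lh_i,g_i^2\rangle|\le C\sqrt B\,\Big(\sum_xb\sum_i\hat p_i\Big)^{1/2}\le CB. \qedhere
\]
\end{proof}

\subsection{Removing one set}

\begin{lemma}\label{lem:remove}
Let $|I|\ge2$ and $E=E(m+\mu_I)$.
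Then
\[
\sum_{i\in I}\big(E(m+\mu_{I\setminus\{i\}})-E\big)\le C\big(\sqrt{EB}+\kappa B\big).
\]
\end{lemma}

\begin{proof}
Put $\mu=\mu_I$, $\nu=m+\mu$ and $\bar P=P_{\nu/2}$.
Let $\gamma_i$ be as in Lemma~\ref{lem:transversal} for the rate $\nu/2$, and let $D(x)^2=\sum_y\bar P(x,y)d(x,y)^2$.
By Lemmas~\ref{lem:crude} and~\ref{lem:transversal},
\begin{equation}\label{eq:budgets}
\sum_x\mu D^2\le4E(\nu/2)\le12E,\qquad \sum_x\mu\sum_iw_i\gamma_i^2\le CB .
\end{equation}

Fix $i\in I$.
Let $n_i(x)$ be a point of $U_i$ nearest to $x$, and put $\omega(x,y)=d(n_i(x),n_i(y))$ and $\rho(x,y)=g_i(x)+g_i(y)$.
Then $\omega$ satisfies~\eqref{eq:lss}, and $|d-\omega|\le\rho$.

\paragraphname{Lowering a killing rate}
Consider rates $\nu_1$ and $\nu_2=\nu_1-\alpha$, where $\alpha\ge0$ and $\nu/2\le\nu_1\le\nu$.
The resolvent identity gives $G_{\nu_2}=G_{\nu_1}-R+N$, where
\[
R=\nu_1\Gamma_{\nu_1}\nu_1-\nu_2\Gamma_{\nu_1}\nu_2,\qquad
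N=\nu_2(\Gamma_{\nu_2}-\Gamma_{\nu_1})\nu_2=\nu_2\Gamma_{\nu_1}\alpha\,\Gamma_{\nu_2}\nu_2 .
\]
Both matrices are symmetric and nonnegative.
We think of them as the removed and the new edges.
Comparing row sums gives $N\one\le R\one$, and Lemma~\ref{lem:mono} gives $\calE_N(\omega^2)\le\calE_R(\omega^2)$.
Since $\Gamma_{\nu_1}\le\Gamma_{\nu/2}$ entrywise, we have $P_{\nu_1}\le2\bar P$, and so
\begin{equation}\label{eq:RN}
R(x,y)\le2\alpha(x)\bar P(x,y)+2\alpha(y)\bar P(y,x),\qquad
N(y,z)\le2\sum_x\alpha(x)\bar P(x,y)P_{\nu_2}(x,z).
\end{equation}
We pass from $\nu$ to $m+\mu_{I\setminus\{i\}}=\nu-q_i\mu$ in two steps of this kind.

\paragraphname{Small decreases}
First take $\nu_1=\nu$ and $\alpha=q_i\mu\,\one_{\{q_i\le1/2\}}$.
Then $\nu_2\ge\nu/2$, so also $P_{\nu_2}\le2\bar P$.
Since $|d^2-\omega^2|\le2\rho d+\rho^2$, the energy increases by
\[
\calE_N(d^2)-\calE_R(d^2)\le\sum_{y<z}(N+R)(y,z)\,(2\rho d+\rho^2)(y,z).
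\]
Let $y,z$ be independent samples from $\bar P(x,\cdot)$.
Then $\rho(x,y)$ and $\rho(y,z)$ have $L_2$ norm at most $2\gamma_i(x)$, while $d(x,y)$ and $d(y,z)$ have $L_2$ norm at most $2D(x)$.
By~\eqref{eq:RN}, the increase is at most $C\sum_x\mu\,q_i(\gamma_iD+\gamma_i^2)$.

We now sum over $i$.
By Cauchy--Schwarz and Lemma~\ref{lem:scale}(a),
\[
\sum_iq_i\gamma_i\le\Big(\sum_iq_i(1+u_i)\Big)^{1/2}\Big(\sum_i\frac{q_i\gamma_i^2}{1+u_i}\Big)^{1/2}\le C\Big(\sum_iw_i\gamma_i^2\Big)^{1/2}.
\]
Also, $q_i\le\kappa w_i$.
So by~\eqref{eq:budgets}, the first steps contribute at most $C(\sqrt{EB}+\kappa B)$ in total.

\paragraphname{Large decreases}
Now let $\nu_1$ be the rate obtained in the first step, and take $\alpha=q_i\mu\,\one_{\{q_i>1/2\}}$.
Put $H_i=\calE_R(d^2)$ and $J_i=\sum_{x,y}R(x,y)g_i(x)^2$.
Because $N\one\le R\one$, both $\calE_R(\rho^2)$ and $\calE_N(\rho^2)$ are at most $2J_i$.
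Using the triangle inequality in $L_2$ twice, we get
\[
\calE_N(d^2)^{1/2}\le\calE_N(\omega^2)^{1/2}+\sqrt{2J_i}\le\calE_R(\omega^2)^{1/2}+\sqrt{2J_i}\le\sqrt{H_i}+2\sqrt{2J_i}.
\]
Thus, the energy increases by at most $6\sqrt{H_iJ_i}+8J_i$.
By~\eqref{eq:RN}, we have $H_i\le2\sum_x\alpha D^2$ and $J_i\le2\sum_x\alpha\gamma_i^2$.
Parts (a) and (b) of Lemma~\ref{lem:scale}, together with~\eqref{eq:budgets}, give $\sum_iH_i\le CE$ and $\sum_iJ_i\le CB$.
By Cauchy--Schwarz, the second steps contribute at most $C(\sqrt{EB}+B)$ in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:energy}}

\begin{proof}
Start with $I=[2k]$.
By~\eqref{eq:short}, we have $\mu_I\ge(2000/250^2)\deg$, so Lemma~\ref{lem:crude} gives $E(m+\mu_I)\le CB$.
Let $\Phi_I=E(m+\mu_I)+\kappa^2B$.
While $|I|\ge2$, Lemma~\ref{lem:remove} provides an index $i$ with $\Phi_{I\setminus\{i\}}\le\Phi_I+C\sqrt{\Phi_IB}/|I|$.
This implies
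\[
\sqrt{\Phi_{I\setminus\{i\}}}\le\sqrt{\Phi_I}+C\sqrt B/|I| .
\]
Remove this index and repeat.
When one index remains, $\mu_I=0$.
Hence,
\[
\sqrt{E(m)}\le C\kappa\sqrt B+C\sqrt B\sum_{r=2}^{2k}\frac1r\le C\kappa\sqrt B. \qedhere
\]
\end{proof}

\section{From Energy to Lipschitz Extensions and Markov Type}\label{sec:upper}

\subsection{Lipschitz extensions}

We prove a statement that is stronger than extension, since we need it in Section~\ref{sec:embed}.

\begin{theorem}\label{thm:smooth}
Let $X$ be a union of $k$ LSS sets.
Suppose that $f:X\to\ell_2$ and $r:X\to[0,\infty)$ satisfy $\|f(x)-f(y)\|\le d(x,y)+r(x)+r(y)$ for all $x,y$.
Then there is a map $F:X\to\conv f(X)$ with $\Lip(F)\le C\kappa$ and $\|F(x)-f(x)\|\le\sqrt3\,r(x)$ for all $x$.
\end{theorem}

\begin{proof}
Let $\Lambda^2=C\kappa^2$ be the constant in Theorem~\ref{thm:energy}.
For a graph $G$, a function $m\ge0$ and a map $F:X\to\conv f(X)$, define
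\[
\Psi(F;G,m)=\calE_G(F)-3\Lambda^2\calE_G(d^2)+\sum_xm(x)\big(\|F(x)-f(x)\|^2-3r(x)^2\big).
\]
Suppose that $m>0$.
Since $G_m$ has row sums $m$,
\[
\calE_{G_m}(f)\le3\calE_{G_m}(d^2)+3\sum_xm(x)r(x)^2\le3\Lambda^2\calE_G(d^2)+3\sum_xm(x)r(x)^2 .
\]
The minimizer $P_mf$ in~\eqref{eq:var} takes values in $\conv f(X)$, so $\min_F\Psi(F;G,m)\le0$.
By continuity, this holds for all $m\ge0$.

The maps $F$ form a compact convex set, and $\Psi$ is convex in $F$ and linear in $(G,m)$.
Restrict $(G,m)$ to the simplex of weights with sum one.
By the minimax theorem, a single $F$ satisfies $\Psi(F;G,m)\le0$ on the whole simplex.
The vertices of the simplex give the two required bounds.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $f_0:A\to\ell_2$ be $1$-Lipschitz.
Let $f(x)$ be the value of $f_0$ at a point of $A$ nearest to $x$, and apply Theorem~\ref{thm:smooth} with $r(x)=d(x,A)$.
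Since $r$ vanishes on $A$, the resulting map extends $f_0$.
\end{proof}

\subsection{Markov type}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:markov}]
Let $P$ be a reversible transition matrix with stationary distribution $\pi>0$, and pull back $d$ to its state space.
Write $a_s=\E\,d(Z_0,Z_s)^2$.
Take $G(x,y)=\pi(x)P(x,y)$ for $x\ne y$, and $m=\pi/t$.
Then $P_m=\frac1{t+1}\sum_{s\ge0}\big(\frac t{t+1}\big)^sP^s$, so Theorem~\ref{thm:energy} reads
\[
\frac1{t(t+1)}\sum_{s\ge0}\Big(\frac t{t+1}\Big)^sa_s\le C\kappa^2a_1 .
\]
For $s\le t$ we have $(t/(t+1))^s\ge1/e$ and $a_t\le2a_s+2a_{t-s}$.
Averaging over $s$ gives $a_t\le\frac4{t+1}\sum_{s\le t}a_s\le C\kappa^2t\,a_1$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We construct a union that carries a random walk with steps of length at most one, which travels $\Omega(\sqrt t\log k)$ in $t$ steps.
To run the induction, we measure its progress in an auxiliary \emph{$\ell_1$-pseudometric}, that is, a nonnegative combination of cut pseudometrics.
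The square root of such a pseudometric is Euclidean.

\subsection{Systems}

Let $\tau_0=\exp(10^7)$.
For $\tau\ge\tau_0$, let $\lambda(\tau)=10^{-7}\ln\tau\ge1$.

\begin{definition}\label{def:system}
A \emph{$(\tau,T)$-system} consists of a finite metric space $(X,d)$, an $\ell_1$-pseudometric $\delta$ on $X$, and a Markov chain $(x_t)$ on $X$ with a symmetric transition matrix, such that:
\begin{enumerate}[(i),noitemsep]
\item $X$ is partitioned into at most $\tau$ Euclidean sets, and every point is within distance $\tau$ of each of them;
\item $\sqrt{\delta(x,y)}\le d(x,y)+\tau$ for all $x,y$;
\item every step of the chain has length at most $1$;
\item for every starting point and every $\tau^2\le t\le T$, we have $\Pr[\delta(x_0,x_t)<\lambda(\tau)^2t]\le e^{-t/\tau}$.
\end{enumerate}
\end{definition}

A $(\tau_0,T)$-system exists for every $T$.
Take the cube $\{0,1\}^M$, let $\delta$ be the Hamming distance and $d=\sqrt\delta$, and flip a random coordinate at each step.
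For $M\ge T^2e^T$, the probability that some coordinate is chosen twice in $T$ steps is at most $e^{-T}$, which gives (iv).
The rest of the construction is the following lemma.

\begin{lemma}\label{lem:step}
If $\tau\ge\tau_0$ and a $(\tau,T)$-system exists, then a $(\tau^8,T)$-system exists.
\end{lemma}

In the next two subsections, we fix a $(\tau,T)$-system and write $\lambda=\lambda(\tau)$.

\subsection{Stacking lamplighter spaces}

Let $\calR$ be the set of powers of two in $[\tau^2,\tau^3]$, and let $N=\max\calR$.
Note that $|\calR|\ge\ln\tau$.

\paragraphname{Random partitions}
Write $\delta=\sum_Sa_S\delta_S$ as a combination of cut pseudometrics.
For $\rho\in\calR$, select each cut $S$ independently with probability $1-\exp(-a_S/(\lambda\rho)^2)$.
Let $\calP_\rho$ be the partition of $X$ generated by the selected cuts, and let $\calP_\rho(x)$ be the cell of $x$.
Then
\begin{equation}\label{eq:partition}
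\Pr[\calP_\rho(x)=\calP_\rho(x')]=\exp\big(-\delta(x,x')/(\lambda\rho)^2\big).
\end{equation}

\paragraphname{Lamps}
There is one lamp, with values in $\Z_\rho$, for each $\rho\in\calR$ and each set $K\subseteq X$ that is a cell of $\calP_\rho$ with positive probability.
Let $\Theta$ be the group of configurations of all these lamps.
Writing $|a|_\rho$ for the distance from $a$ to $0$ in the cycle $\Z_\rho$, define
\[
\delta_1(\theta,\theta')=\sum_{\rho\in\calR}\lambda\rho\;\E\sum_{K\in\calP_\rho}\big|\theta(\rho,K)-\theta'(\rho,K)\big|_\rho .
\]
The metric of an even cycle is a sum of cuts into half-cycles, so $\delta_1$ is an $\ell_1$-metric.
Let $Y=X\times\Theta$, with the metric
\[
d_Y\big((x,\theta),(x',\theta')\big)=\sqrt{d(x,x')^2+\delta_1(\theta,\theta')} .
\]
Let $\chi_x\in\Theta$ equal $1$ on the lamps $(\rho,K)$ with $x\in K$, and $0$ on the others.
Define the permutation $\phi(x,\theta)=(x,\theta+\chi_x)$ of $Y$.
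Its $N$th power is the identity.

\begin{claim}\label{clm:almost}
For all $y,y'\in Y$, we have $|d_Y(\phi y,\phi y')-d_Y(y,y')|\le8$.
\end{claim}

\begin{proof}
Let $x,x'$ be the first coordinates of $y,y'$, and abbreviate $d=d(x,x')$ and $\delta=\delta(x,x')$.
The difference between two values of a lamp changes only if its cell contains exactly one of $x$ and $x'$, and then it changes by one.
By~\eqref{eq:partition}, the squared distance therefore changes by at most
\[
2\sum_{\rho\in\calR}\min\Big\{\lambda\rho,\frac\delta{\lambda\rho}\Big\}\le\min\Big\{8\sqrt\delta,\ \frac{4\delta}{\tau^2}\Big\}.
\]
If $d\ge\tau$, then $\sqrt\delta\le2d$ by (ii).
Both distances are at least $d$, so they differ by at most $16d/(2d)=8$.
If $d<\tau$, then $\delta\le4\tau^2$, so the squares differ by at most $16$ and the distances by at most $4$.
\end{proof}

\paragraphname{The new space}
Let $X'=Y\times\Z_N$.
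Join any two points of a layer $Y\times\{j\}$ by an edge whose length is their distance in $Y$.
Join each $(y,j)$ to $(\phi y,j+1)$ by a \emph{vertical} edge of length $8$.
Let $d'$ be the shortest path metric.
By Claim~\ref{clm:almost}, the function $(y',j')\mapsto d_Y(\phi^{j'-j}y,y')$ changes along each edge by at most the length of the edge.
Hence,
\begin{equation}\label{eq:layers}
d'\big((y,j),(y',j')\big)\ge d_Y(\phi^{j'-j}y,y').
\end{equation}
In particular, every layer is isometric to $Y$.

It follows that the sets $U_i\times\Theta\times\{j\}$ are Euclidean.
There are at most $\tau^4$ of them, and every point is within distance $8N+\tau$ of each of them.
Regard $\delta_1$ as a pseudometric on $X'$.
For every integer $s$ we have $\delta_1(\theta,\theta+s\chi_x)\le\sum_\rho\lambda\rho^2/2\le\lambda N^2$.
So~\eqref{eq:layers} gives $\sqrt{\delta_1}\le d'+\tau^4$.

\paragraphname{The new chain}
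One step consists of three moves.
We follow a vertical edge up or down according to a random sign, move the $X$-coordinate by one step of the old chain, and follow a vertical edge according to another random sign.
The sequence of moves is a palindrome, so the transition matrix is symmetric.
Every step has length at most $17$.
Thus, $(X',d'/17)$ and $\delta_1/17^2$ satisfy (i)--(iii) with $\tau^8$ in place of $\tau$.

\subsection{The speed of the new chain}

Fix a starting point and a time $\tau^{16}\le t\le T$.
The $X$-coordinates $x_0,\dots,x_t$ follow the old chain and are independent of the $2t$ signs.
Call an interval $[s,s']\subseteq[0,t]$ of integers \emph{slow} if $s'-s\ge\tau^2$ and $\delta(x_s,x_{s'})<\lambda^2(s'-s)$.
Call a time \emph{good} if it lies in no slow interval.

\begin{claim}\label{clm:good}
With probability at least $1-e^{-t/(48\tau)}$, there are at least $t/2$ good times.
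\end{claim}

\begin{proof}
Otherwise, slow intervals cover more than half of the times.
By the Vitali covering lemma, some disjoint slow intervals cover more than a sixth of the times, so their total length is at least $t/12$.
By (iv) and the Markov property, a given family of disjoint intervals of total length $a$ consists of slow intervals with probability at most $e^{-a/\tau}$.
For $a\ge t/12$, this is at most $e^{-t/(24\tau)}e^{-a/(2\tau)}$.
A family is determined by specifying, at each possible left endpoint, either no interval or a length.
So the total probability is at most
\[
e^{-t/(24\tau)}\Big(1+\sum_{n\ge\tau^2}e^{-n/(2\tau)}\Big)^t
\le\exp\Big(-\frac t{24\tau}+4t\tau e^{-\tau/2}\Big)\le e^{-t/(48\tau)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
It remains to check (iv).
Condition on a trajectory $x_0,\dots,x_t$ with at least $t/2$ good times.
Let $W=\delta_1(\theta_0,\theta_t)$, where $\theta_0$ and $\theta_t$ are the initial and final lamp configurations.
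The lamp $(\rho,K)$ changes by a sum of $n(K)$ independent signs, where $n(K)$ is between one and two times the number of $s$ with $x_s\in K$.

If $S$ is a sum of $n$ independent signs, then
\[
\E|S|_\rho\ge\frac\rho{2\pi}\,\E\Big(1-\cos\frac{2\pi S}\rho\Big)
=\frac\rho{2\pi}\Big(1-\cos^n\frac{2\pi}\rho\Big)
\ge\frac\rho{2\pi}\big(1-e^{-n/\rho^2}\big)\ge\frac\rho{2\pi}\cdot\frac n{\rho^2+n}.
\]
For a good time $s$, \eqref{eq:partition} gives
\[
\E\,n(\calP_\rho(x_s))\le2\Big(2\tau^2+1+2\sum_{j\ge1}e^{-j/\rho^2}\Big)\le5\rho^2 .
\]
By Jensen's inequality,
\[
\E\sum_{K\in\calP_\rho}\frac{n(K)}{\rho^2+n(K)}\ge\sum_{s\text{ good}}\E\,\frac1{\rho^2+n(\calP_\rho(x_s))}\ge\frac t{12\rho^2}.
\]
Thus, every $\rho\in\calR$ contributes at least $\lambda t/(24\pi)$ to the expectation of $W$ over the signs, and $\E W\ge\lambda t\ln\tau/80$.

Changing one sign changes $W$ by at most $2\sum_\rho\lambda\rho\le4\lambda N$.
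By the bounded differences inequality~\cite{McD89},
\[
\Pr\Big[W<\frac{\lambda t\ln\tau}{160}\Big]\le\exp\Big(-\frac{2(\lambda t\ln\tau/160)^2}{2t\,(4\lambda N)^2}\Big)\le e^{-t/\tau^6}.
\]
Since $\ln\tau=10^7\lambda$, the threshold equals $62500\lambda^2t$.
This exceeds $17^2(8\lambda)^2t$, and $8\lambda=\lambda(\tau^8)$.
Together with Claim~\ref{clm:good}, the probability that $W/17^2<\lambda(\tau^8)^2t$ is at most $e^{-t/(48\tau)}+e^{-t/\tau^6}\le e^{-t/\tau^8}$.
\end{proof}

\subsection{Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:markov}}

\begin{proof}
Both bounds are trivial for $k<\tau_0$.
Otherwise, choose $\tau=\tau_0^{8^j}$ with $\tau\le k<\tau^8$, so that $\lambda=\lambda(\tau)=\Omega(\log k)$.
Let $t=\lceil\tau^4\rceil$.
By Lemma~\ref{lem:step}, there is a $(\tau,t)$-system, and its space is a union of at most $k$ Euclidean sets.

Start the chain from the uniform distribution, so that it is stationary and reversible.
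By (ii) and (iv), with probability at least $1/2$ we have $d(x_0,x_t)\ge\lambda\sqrt t-\tau\ge\lambda\sqrt t/2$.
Therefore,
\[
\big(\E\,d(x_0,x_t)^2\big)^{1/2}\ge\lambda\sqrt t/3 .
\]
By (iii), this gives $M_2(X)\ge\lambda/3$.

Now let $F:X\to\ell_2$ be a $\Lambda$-Lipschitz extension of an isometric embedding of $U_1$, where $\Lambda\ge1$.
Every point is within distance $\tau$ of $U_1$, so $d(x,y)\le\|F(x)-F(y)\|+4\Lambda\tau$ for all $x,y$.
Since $M_2(\ell_2)=1$, we also have $\E\|F(x_0)-F(x_t)\|^2\le\Lambda^2t$.
Hence, $\lambda\sqrt t/3\le\Lambda\sqrt t+4\Lambda\tau\le2\Lambda\sqrt t$, and $\lipext(U_1)\ge\lambda/6$.
\end{proof}

\section{Bourgain's Theorem at One Scale, on Average, and for Snowflakes}\label{sec:embed}

\begin{lemma}\label{lem:single}
Let $X$ be a union of $k$ Euclidean sets, and let $s>0$.
There is a map $F_s$ from $X$ to the unit ball of $\ell_2$ such that $\Lip(F_s)\le C\kappa/s$, and $\|F_s(x)-F_s(y)\|\ge1$ whenever $d(x,y)\ge3s$.
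\end{lemma}

\begin{proof}
The Gaussian kernel is positive definite on Hilbert space~\cite{Sch38}.
So there are unit vectors $\varphi_i(a)$, for $a\in U_i$, with $\langle\varphi_i(a),\varphi_i(a')\rangle=\exp(-d(a,a')^2/s^2)$.
The map $\varphi_i$ is $\sqrt2/s$-Lipschitz.
Let $f_i(x)$ be its value at a point of $U_i$ nearest to $x$.
Theorem~\ref{thm:smooth}, after scaling, gives a map $\tilde f_i$ from $X$ to the unit ball with
\[
\Lip(\tilde f_i)\le C\kappa/s,\qquad\|\tilde f_i(x)-f_i(x)\|\le3d(x,U_i)/s .
\]

Let $\beta=200\kappa/s$, and let $\xi(x)\in\mathbb R^k$ be the unit vector proportional to $(e^{-\beta d(x,U_i)})_{i\le k}$.
The ratios $\xi_i(x)/\xi_i(y)$ are at most $e^{2\beta d(x,y)}$, so $\Lip(\xi)\le C\beta$.
Define $F_s=\bigoplus_i\xi_i\tilde f_i$.
This map takes values in the unit ball and is $C\kappa/s$-Lipschitz.

Say that $i$ is \emph{near} $x$ if $d(x,U_i)\le s/100$.
Since $x$ belongs to some $U_i$, the indices that are not near $x$ satisfy $\sum\xi_i(x)^2\le ke^{-4\kappa}\le1/256$.
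For the near indices, $\|\tilde f_i(x)-f_i(x)\|\le0.03$.
Hence, $\|F_s(x)\|^2\ge0.9$.
Suppose that $d(x,y)\ge3s$.
If $i$ is near both points, then $\langle\tilde f_i(x),\tilde f_i(y)\rangle\le e^{-4}+0.06\le0.1$.
By Cauchy--Schwarz, all other indices contribute at most $1/8$ to $\langle F_s(x),F_s(y)\rangle$.
Therefore, $\|F_s(x)-F_s(y)\|^2\ge1.8-0.45\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Part (a) is Lemma~\ref{lem:single} with $s=r/3$, after scaling.

For part (b), let $r^2=\E\,d(x,y)^2$.
If $d(x,y)\ge r/10$ with probability at least $1/2$, apply part (a).
Otherwise, some ball $S$ of radius $r/10$ has probability at least $1/2$, and we take $F=d(\cdot,S)$.
The triangle inequality gives $r\le2(\E F^2)^{1/2}+r/5$.
Since $F$ vanishes on $S$, we get $\E|F(x)-F(y)|^2\ge\E F^2\ge0.16\,r^2$.

For part (c), fix $x_0\in X$ and let $F=\bigoplus_ss^\alpha(F_s-F_s(x_0))$, where $s$ ranges over all integer powers of two.
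For two points at distance $d$, the scale $s\in(d/6,d/3]$ contributes at least $(d/6)^{2\alpha}$ to the squared distance between their images.
The total is at most $\sum_ss^{2\alpha}\min\{C\kappa d/s,2\}^2\le C_\alpha(\kappa d)^{2\alpha}$.

For optimality, let $X$ be a bounded-degree expander on $\Theta(k)$ vertices, with at most $k$ vertices, and let the sets be single points.
At least half of all pairs are at distance $\Omega(\log k)$.
On the other hand, a map into $\ell_2$ that sends the endpoints of every edge within distance $1$ has average squared distance $O(1)$ over all pairs~\cite{LLR95}.
This gives the matching lower bound in each part.
\end{proof}

\end{document}
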